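# A short proof of the Chen–Wu–Xiao theorem on the smoothness of Gaussian local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wu and Xiao found the sharp condition for the local time of an anisotropic Gaussian field to be smooth in the sense of Meyer–Watanabe. We give a short proof that computes no chaos coefficient. Its only calculation is one derivative of a Gaussian density. The method also proves necessity at nonzero levels when $d\ge2$, and it answers their question on the exact smoothness condition for self-intersection local times.

## 1. Introduction

Let $I=[0,1]^N$, $H\in(0,1)^N$ and $Q=\sum_{j=1}^N1/H_j$. Let $X=(X_1,\dots,X_d)$ consist of independent copies of a centered Gaussian field $X_0$ on $I$ with continuous covariance. Assume that for all $s,t\in I$,

$$E\big[(X_0(s)-X_0(t))^2\big]\le c_1\sum_j|s_j-t_j|^{2H_j},\tag{C1}$$

$$\operatorname{Var}\big(X_0(t)\mid X_0(s)\big)\ge c_2\sum_j\min\{|s_j-t_j|,\,t_j\}^{2H_j},\tag{C2}$$

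where $c_1,c_2>0$. We work with a continuous version of $X$.

Let $p_\varepsilon$ be the centered Gaussian density on $\mathbb R^d$ with covariance $\varepsilon\,\mathrm{Id}$, and put

$$L_\varepsilon(x)=\int_Ip_\varepsilon(X(t)-x)\,dt .$$

We say that the local time $L(x)$ *exists* if $L_\varepsilon(x)$ converges in $L^2$ as $\varepsilon\to0$; then $L(x)$ denotes the limit. Let $J_n$ be the projection onto the $n$th Wiener chaos of $X$. The Meyer–Watanabe space is

$$D_1=\{F\in L^2:\mathcal E(F)<\infty\},\qquad \mathcal E(F)=\sum_{n\ge1}n\|J_nF\|_2^2 .$$

The statement $L(x)\in D_1$ includes the existence of $L(x)$.

**Theorem 1** (Chen, Wu and Xiao [3, Theorems 2.6 and 2.10]). *Assume (C1) and (C2), and let $x\in\mathbb R^d$.*

*(a) $L(x)$ exists if and only if $Q>d$.*

*(b) If $Q>d+2$, then $L(x)\in D_1$.*

*(c) If $L(0)\in D_1$, then $Q>d+2$.*

### Previous work

Smoothness of local times was studied by Nualart and Vives [8] for Brownian motion and by Eddahbi et al. [4] for fractional Brownian sheets. Hu [6] and Chen and Yan [2] treated self-intersection and intersection local times of fractional Brownian motions.

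The proof of Theorem 1 in [3] has two parts.

1. It expands a Fourier representation of $L_\varepsilon(x)$ in Hermite polynomials. The even chaoses are computed by a multi-index moment identity and summed with a double-factorial estimate from [2]. For $x\ne0$, the odd chaoses need a separate argument.
2. It estimates the resulting integral one coordinate at a time. This uses three auxiliary integral lemmas, two of them from [9], and a separate logarithmic case.

The generating function $\sum_n u^n\|J_nF\|_2^2$ already appears in [6] and [3], where it is evaluated term by term. Recently Bock and Grothaus [1] expressed it as a Bargmann–Segal norm of the $S$-transform. Using white noise analysis and complex Gaussian integrals, they obtained closed forms for Donsker's delta at the origin and for self-intersection local times. These correspond to the case $x=0$ of formula (2) below.

### What is new

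We replace both parts of the proof.

1. By Mehler's formula, the generating function of $L(x)$ is the integral of an ordinary two-point Gaussian density, at every level $x$. The classical second-moment argument for existence (see [5]) thus also decides smoothness, after one differentiation.
2. The inequality $\prod_j|h_j|\le(\max_j|h_j|^{H_j})^Q$ separates all the coordinates at once, so no iteration or case distinction is needed.

Both tools are classical; the contribution is the resulting proof. Section 2 contains all of it, and uses no lemma from [1], [2], [3] or [9].

The method also gives two results that, to my knowledge, are new. Neither is needed for Theorem 1.

**Theorem 2.** *Assume (C1), (C2) and $d\ge2$. For every $x\in\mathbb R^d$, we have $L(x)\in D_1$ if and only if $Q>d+2$.*

Necessity for $d=1$ and $x\neq0$ is claimed neither here nor in [3].

For self-intersections, [3] strengthens (C2) as follows: for some $c_3>0$ and all $z,t^1,t^2,t^3\in I$, with $t^0=0$,

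$$\operatorname{Var}\big(X_0(z)\mid X_0(t^1),X_0(t^2),X_0(t^3)\big)\ge c_3\sum_j\min_{0\le k\le3}|z_j-t_j^k|^{2H_j}.\tag{C3}$$

For closed rectangles $A,B\subset I$ with nonempty interiors, let $S(A,B)$ be the local time at $0$ of the field $X(s)-X(t)$, $(s,t)\in A\times B$.

**Theorem 3.** *Assume (C1) and (C3).*

*(a) Suppose $A\cap B=\emptyset$. Then $S(A,B)$ exists if and only if $2Q>d$. It lies in $D_1$ if and only if $2Q>d+2$.*

*(b) Suppose the interiors of $A$ and $B$ meet, as when $A=B=I$. Then $S(A,B)$ exists if and only if $Q>d$. It lies in $D_1$ if and only if $Q>\max\{d,(d+2)/2\}$.*

In [3], part (a) is proved when $A$ and $B$ are separated in every coordinate. Otherwise a gap remains between the necessary and the sufficient conditions [3, Theorems 3.1 and 3.2].

For $A=B=I$, [3, Theorem 3.5] gives the existence criterion. It also shows that $Q>d+2$ is sufficient for smoothness and that $Q>\max\{2d/3,(d+2)/2\}$ is necessary. The exact condition is posed as an open problem in [3, Remark 3.7(a)], and part (b) answers it. For one-parameter fractional Brownian motion, the sufficiency in (b) follows from [6].

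Below, $c$ and $C$ denote positive finite constants. They may depend on the fixed data, including $x$.

## 2. Proof of Theorem 1

### 2.1. The generating function

This subsection does not use (C1) or (C2), and $I$ may be any compact rectangle. The symbol $\iint$ means integration over $(s,t)\in I^2$.

Let $\hat X$ be an independent copy of $X$. For $0\le u\le1$, the field

$$X^u=uX+\sqrt{1-u^2}\,\hat X$$

has the same law as $X$. For a functional $F=F(X)$, write $F^u=F(X^u)$. Mehler's formula [7, §1.4] states that for real $F,G\in L^2$,

$$E[F\,G^u]=\sum_{n\ge0}u^nE[J_nF\,J_nG].\tag{1}$$

(To check it, take $F=e^{U-EU^2/2}$ and $G=e^{W-EW^2/2}$ with $U,W$ linear in $X$. Both sides then equal $e^{uE[UW]}$, and such exponentials span a dense subspace.)

Write $v_s=E[X_0(s)^2]$ and $R=E[X_0(s)X_0(t)]$, and set

$$\Delta=v_sv_t-R^2,\qquad \Delta_u=v_sv_t-u^2R^2\ge\Delta .$$

When $\Delta>0$, the density of the pair $(X(s),X^u(t))$ at the point $(x,x)$ is

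$$k_u=(2\pi)^{-d}\Delta_u^{-d/2}e^{-|x|^2q_u/2},\qquad q_u=\frac{v_s+v_t-2uR}{\Delta_u}\ge0 .$$

**Lemma 4.** *Suppose that $\Delta>0$ almost everywhere.*

*(i) If $L(x)$ exists, then $\iint k_1<\infty$.*

*(ii) If $\iint\Delta^{-d/2}<\infty$, then $L(x)$ exists and*

$$\sum_{n\ge0}u^n\|J_nL(x)\|_2^2=\iint k_u\qquad(0\le u\le1).\tag{2}$$

*(iii) If $\iint\Delta^{-(d+2)/2}<\infty$, then $L(x)\in D_1$.*

*(iv) If $L(0)$ exists, then $\mathcal E(L(0))=d\,(2\pi)^{-d}\iint R^2\Delta^{-(d+2)/2}$, finite or not.*

*Proof.* Convolving a density with $p_\varepsilon$ amounts to adding independent Gaussian noise of variance $\varepsilon$. Hence, by Fubini's theorem,

$$E\big[L_\varepsilon(x)\,L_\eta(x)^u\big]=\iint k_u^{\varepsilon,\eta},\tag{3}$$

where $k_u^{\varepsilon,\eta}$ is $k_u$ with $v_s,v_t$ replaced by $v_s+\varepsilon,\ v_t+\eta$. We have $0\le k_u^{\varepsilon,\eta}\le\Delta^{-d/2}$, and $k_u^{\varepsilon,\eta}\to k_u$ almost everywhere as $\varepsilon,\eta\to0$.

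(i) Take $u=1$ and $\eta=\varepsilon$ in (3), and apply Fatou's lemma.

(ii) By dominated convergence, (3) tends to $\iint k_u<\infty$. For $u=1$ this gives $\|L_\varepsilon(x)-L_\eta(x)\|_2\to0$, so $L(x)$ exists. For general $u$ it then gives $E[L(x)L(x)^u]=\iint k_u$, which is (2) by (1).

Since $(1-u^n)/(1-u)$ increases to $n$ as $u\uparrow1$, formula (2) implies

$$\mathcal E(L(x))=\lim_{u\uparrow1}\iint\frac{k_1-k_u}{1-u}.\tag{4}$$

Also, from $\partial_u\Delta_u=-2uR^2$ and $\partial_uq_u=-2R(1-uRq_u)/\Delta_u$ we get

$$\partial_uk_u=k_u\,\frac{R}{\Delta_u}\Big(uRd+|x|^2(1-uRq_u)\Big).\tag{5}$$

(iii) As $\Delta$ is bounded, (ii) applies. Now $R$ is bounded, and $ye^{-y/2}\le1$ for $y=|x|^2q_u\ge0$. So (5) gives $|\partial_uk_u|\le C\Delta^{-(d+2)/2}$ for all $u$. By the mean value theorem, (4) is finite.

(iv) For $x=0$ we have $k_1=(2\pi)^{-d}\Delta^{-d/2}$, so (ii) applies by (i). The derivative

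$$\partial_uk_u=d\,(2\pi)^{-d}\,uR^2\Delta_u^{-(d+2)/2}$$

is nonnegative and nondecreasing in $u$. The quotients in (4) therefore increase to its value at $u=1$. Apply monotone convergence. ∎

### 2.2. The integrals

For $h\in\mathbb R^N$ put $\rho(h)=\max_j|h_j|^{H_j}$. We need two facts about $\rho$.

First, multiplying the inequalities $|h_j|\le\rho(h)^{1/H_j}$ gives

$$\rho(h)^{-\gamma}\le\prod_j|h_j|^{-\gamma/Q}\qquad(\gamma>0).\tag{6}$$

Second, the box $\{\rho\le r\}$ has volume $2^Nr^Q$. If $\gamma\ge Q$, the integral of $\rho^{-\gamma}$ over this box is thus at least $2^N$ for every $r\le1$. Since this does not tend to $0$ with $r$, the function $\rho^{-\gamma}$ is not integrable near $0$. Hence, for every cube $K$,

$$\iint_{K^2}\rho(s-t)^{-\gamma}\,ds\,dt=\infty\qquad(\gamma\ge Q).\tag{7}$$

**Sufficiency.** By (C2), $v_s\ge\operatorname{Var}(X_0(s)\mid X_0(0))\ge c\rho(s)^2$. Put $m_j=\min\{|s_j-t_j|,t_j\}$. By (C2) again,

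$$\Delta=v_s\operatorname{Var}\big(X_0(t)\mid X_0(s)\big)\ge c\,\rho(s)^2\rho(m)^2.\tag{8}$$

In particular $\Delta>0$ almost everywhere. With $\theta=\gamma/Q$, inequality (6) gives

$$\Delta^{-\gamma/2}\le C\prod_js_j^{-\theta}\big(|s_j-t_j|^{-\theta}+t_j^{-\theta}\big).$$

The right side is integrable on $I^2$ when $\gamma<Q$. Taking $\gamma=d$ in Lemma 4(ii) proves the "if" part of (a). Taking $\gamma=d+2$ in Lemma 4(iii) proves (b).

**Necessity.** The covariance is continuous, and $v_s>0$ for $s\ne0$. So there is a cube $K\subset[\frac12,1]^N$ with $R\ge c$ on $K^2$. On $K^2$ we have $m_j=|s_j-t_j|$, and therefore (8) and (C1) give

$$c\,\rho(s-t)^2\le\Delta\le v_s\,E\big[(X_0(s)-X_0(t))^2\big]\le C\rho(s-t)^2 .$$

It follows that $q_1=E[(X_0(s)-X_0(t))^2]/\Delta$ is bounded on $K^2$. Thus, on $K^2$,

$$k_1\ge c\,\rho(s-t)^{-d},\qquad k_1R^2/\Delta\ge c\,\rho(s-t)^{-d-2}.\tag{9}$$

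If $L(x)$ exists, then Lemma 4(i), (9) and (7) force $Q>d$. If $L(0)\in D_1$, then Lemma 4(iv), (9) and (7) force $Q>d+2$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Only necessity remains. Let $L(x)\in D_1$. Then $Q>d$, so $\iint\Delta^{-d/2}<\infty$ and (2) and (4) hold.

Rotations of $\mathbb R^d$ preserve $p_\varepsilon$, the law of $X$ and its chaoses. Since $d\ge2$, we may therefore assume $x_d=0$. We perturb only the last coordinate:

$$\tilde X^u=(X_1,\dots,X_{d-1},X_d^u).$$

Let $J_{l,m}$ be the projection onto the tensor product of the $l$th chaos of $(X_1,\dots,X_{d-1})$ and the $m$th chaos of $X_d$. Then $J_n=\sum_{l+m=n}J_{l,m}$. By independence and (1) applied to $X_d$, every real $F\in L^2$ satisfies

$$E\big[F(X)F(\tilde X^u)\big]=\sum_{l,m}u^m\|J_{l,m}F\|_2^2\ \ge\ \sum_nu^n\|J_nF\|_2^2.\tag{10}$$

Because $x_d=0$, the density of $(X(s),\tilde X^u(t))$ at $(x,x)$ is $k_1\sqrt{\Delta/\Delta_u}$. Its mollified versions are again bounded by $\Delta^{-d/2}$. So for $F=L(x)$, the argument of Lemma 4(ii) identifies the left side of (10) as $\iint k_1\sqrt{\Delta/\Delta_u}$. By (2), the right side is $\iint k_u$.

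Now (4) and Fatou's lemma give

$$\mathcal E(L(x))\ \ge\ \liminf_{u\uparrow1}\iint k_1\,\frac{1-\sqrt{\Delta/\Delta_u}}{1-u}\ \ge\ \iint k_1\frac{R^2}{\Delta}.$$

By (9) and (7), $Q>d+2$. ∎

## 4. Proof of Theorem 3

We apply Lemma 4 at $x=0$ to the field $X(s)-X(t)$ on $A\times B$. Put

$$V=X_0(s)-X_0(t),\qquad V'=X_0(s')-X_0(t').$$

In this section, $v$ and $v'$ are the variances of $V$ and $V'$, $R$ is their covariance, and $\Delta=vv'-R^2$.

Condition (C3) implies (C2), and hence $v>0$ whenever $s\ne t$. Indeed, by symmetry we may assume $t_j>s_j$ for some $j$, and then $v\ge\operatorname{Var}(X_0(t)\mid X_0(s))>0$.

For $s\neq t$ and $s'\neq t'$, define

$$P=\operatorname{Var}(V\mid V')\operatorname{Var}(V'\mid V)=\frac{\Delta^2}{vv'}\le\Delta .$$

**Lemma 5.** *If $0<\beta<Q$, then $P^{-\beta/2}$ is integrable on $I^4$. In particular, $\Delta>0$ almost everywhere.*

*Proof.* Let $z$ be one of the four points $s,t,s',t'$. Let $m_j(z)$ be the distance from $z_j$ to the set consisting of $0$ and the $j$th coordinates of the other three points. Put

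$$a_j=\max\{m_j(s),m_j(t)\},\qquad b_j=m_j(s').$$

Conditioning on more variables decreases the variance. So (C3) gives

$$\operatorname{Var}(V\mid V')\ge\operatorname{Var}\big(X_0(s)\mid X_0(t),X_0(s'),X_0(t')\big)\ge c\rho(m(s))^2 .$$

The same bound holds with $m(t)$, so $\operatorname{Var}(V\mid V')\ge c\rho(a)^2$. Likewise $\operatorname{Var}(V'\mid V)\ge c\rho(b)^2$. By (6),

$$P^{-\beta/2}\le C\prod_j(a_jb_j)^{-\theta},\qquad\theta=\beta/Q<1 .$$

Fix $j$. Then $b_j=|\ell'|$, where $\ell'$ is one of the linear forms

$$s'_j,\quad s'_j-s_j,\quad s'_j-t_j,\quad s'_j-t'_j .$$

This form omits at least one of the variables $s_j,t_j$. Choose $z\in\{s,t\}$ so that $z_j$ is omitted. Then $a_j\ge m_j(z)=|\ell|$ for a linear form $\ell$ that does involve $z_j$. So $\ell$ and $\ell'$ are linearly independent.

Consequently $(a_jb_j)^{-\theta}$ is bounded by a finite sum of functions $|\ell\ell'|^{-\theta}$ with $\ell,\ell'$ linearly independent. Each of these is integrable on $[0,1]^4$, by a linear change of variables. ∎

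**Necessity.** Choose a cube $K\subset A\times B$ around an interior point with $s\ne t$, small enough that $R\ge c$ on $K^2$. By (C1),

$$\Delta\le v\,E[(V-V')^2]\le C\max\{\rho(s-s'),\rho(t-t')\}^2 .$$

Apply (7) in $\mathbb R^{2N}$ with index $(H,H)$, for which $Q$ becomes $2Q$. By Lemma 4(i), existence forces $2Q>d$. By Lemma 4(iv), membership in $D_1$ forces $2Q>d+2$.

If the interiors of $A$ and $B$ meet, use also $\Delta\le vv'\le C\rho(s-t)^2$. By Lemma 4(i) and (7), applied to a cube in $A\cap B$, existence forces $Q>d$.

**Sufficiency in (a).** By compactness, $v,v'\ge c$. Hence $\Delta^{-\gamma/2}\le CP^{-\gamma/4}$, which is integrable for $0<\gamma<2Q$ by Lemma 5. Apply Lemma 4(ii) with $\gamma=d$ and Lemma 4(iii) with $\gamma=d+2$.

**Sufficiency in (b).** Since $\Delta\ge P$, Lemmas 5 and 4(ii) give existence when $Q>d$.

Now suppose that $\beta=\max\{d,(d+2)/2\}$ is less than $Q$. Put $w=vv'\le C$ and $\tau=\Delta/w\le1$, so that $P=w\tau^2$. As $R^2\le w$,

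$$R^2\Delta^{-(d+2)/2}\le w^{-d/2}\tau^{-(d+2)/2}\le Cw^{-\beta/2}\tau^{-\beta}=CP^{-\beta/2}.$$

Lemmas 5 and 4(iv) give $S(A,B)\in D_1$. ∎

**Remark.** Theorem 3.3 of [3] states different thresholds for rectangles that are separated in the coordinates of a nonempty proper subset $\Sigma\subset\{1,\dots,N\}$ and coincide in the other coordinates. It assumes (C3) and, in addition,

$$\operatorname{Var}(V\mid V')\le C\Big(\sum_{j\in\Sigma}\big(|s_j-s'_j|^{2H_j}+|t_j-t'_j|^{2H_j}\big)+\sum_{j\notin\Sigma}|s_j-t_j|^{2H_j}\Big).$$

This does not conflict with Theorem 3(a), because the two assumptions are incompatible. Take $s'_j=s_j$ and $t'_j=t_j$ for $j\in\Sigma$. Take $s_j=t_j$ and $s'_j\notin\{0,s_j,t'_j\}$ for $j\notin\Sigma$. The displayed bound then gives $\Delta=0$, whereas (C3) gives $\Delta=v\operatorname{Var}(V'\mid V)>0$.
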